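\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bb}{{\bm b}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Linking Rigid Bodies with Abelian and Non-Abelian Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schulze and Tanigawa characterized the infinitesimal rigidity of symmetry-generic body-bar and body-hinge frameworks for the groups $(\ZZ/2\ZZ)^l$, using one counting condition for each irreducible representation. These conditions make sense, and are necessary, for every finite group. We determine all point groups in $3$-space for which they are sufficient. If the group acts freely on the bars and hinges, these are exactly the Abelian groups, the groups $\cC_{nv}$, and the groups $\cD_3$, $\cD_{3h}$ and $\cD_{3d}$.

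In arbitrary dimension we prove sufficiency for all Abelian groups, and for a family of non-Abelian point groups with members in every dimension $d\geq2$. Bars and hinges may be mixed, and the group need not act freely on the bodies. On the other hand, every group with a non-normal subgroup has a faithful representation for which the conditions are not sufficient. The main tools for non-Abelian groups are reduction modulo a prime and the decomposition of screws into self-dual and anti-self-dual parts.
\end{abstract}

\section{Introduction}

Linkages and molecules are often modeled as rigid bodies joined by bars or hinges. In generic position, the rigidity of such a structure depends only on its graph. Put $D=\binom{d+1}{2}$. Tay~\cite{tay84} proved that a generic body-bar framework in $\RR^d$ is infinitesimally rigid if and only if its graph has $D$ edge-disjoint spanning trees. The same criterion applies to body-hinge frameworks~\cite{tay89,whi} and to mixed frameworks~\cite{jj}, with each hinge counted as $D-1$ bars. A symmetric structure is not generic, and it may be flexible although the trees exist.

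The known results for symmetric structures are as follows. The rigidity matrix splits into blocks indexed by the irreducible representations of the group~\cite{kg}, which gives necessary conditions for a body-bar framework to be isostatic~\cite{gsw}. The block of the trivial representation describes the motions that preserve the symmetry. Tanigawa~\cite{tan} determined its generic rank for body-bar frameworks with any point group, and the corresponding global rigidity problem was recently solved in~\cite{ckst}. Infinitesimal rigidity, however, depends on all blocks. Schulze and Tanigawa~\cite{st} characterized it for the groups $(\ZZ/2\ZZ)^l$ acting freely on the bodies and on the hinges. They left open the cases of non-Abelian groups and of non-free actions on the bodies. Later work on non-free actions, such as~\cite{ls}, concerns bar-joint frameworks in the plane.

In this paper we ask how far the theorem of Schulze and Tanigawa extends. In Section~\ref{sec:frameworks} we state their counts for an arbitrary finite group, in a form that resembles the Tutte--Nash-Williams condition for packing trees.

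In Section~\ref{sec:general} we prove that the counts characterize infinitesimal rigidity for every Abelian group in every dimension. This step adapts the method of~\cite{tan}. That method does not apply directly to a representation of higher degree, because one bar then contributes several rows which contain the same variables. For a family of non-Abelian groups we avoid this difficulty by passing to a characteristic in which every irreducible representation has degree one (Theorem~\ref{thm:modular}).

Section~\ref{sec:space} contains our main result, Theorem~\ref{thm:main}, which decides for every point group in $\RR^3$ whether the counts are sufficient. For actions that are free on the edges, they are sufficient precisely for the Abelian groups, the groups $\cC_{nv}$, and $\cD_3,\cD_{3h},\cD_{3d}$. In Section~\ref{sec:examples} we construct the flexible frameworks that rule out all other groups. We also show that a group for which the counts suffice in all dimensions can have only normal subgroups (Theorem~\ref{thm:normal}). Section~\ref{sec:further} lists what remains open.

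\section{Symmetric body-bar-hinge frameworks}\label{sec:frameworks}

\subsection{Frameworks and their motions}

Let $d\geq2$, let $\Gamma$ be a finite group, and let $\tau:\Gamma\to O(\RR^d)$ be a faithful representation. Then $\Gamma$ acts on $U=\CC^{d+1}$ by $\hat\tau=\tau\oplus1$, and hence on the $D$-dimensional space $W=\bigwedge^2U$. The standard symmetric bilinear form $\langle\cdot,\cdot\rangle$ on $W$ is invariant. We use the same symbol for a representation and its space. A superscript $K$ denotes the vectors fixed by $K$, and $\Gamma_x$ denotes the stabilizer of $x$.

A \emph{$\Gamma$-graph} is a finite nonempty loopless multigraph $G=(V,E)$ whose edges are divided into \emph{bars} and \emph{hinges}, with an action of $\Gamma$ that preserves this division. Its vertices are called \emph{bodies}. We assume throughout that edges have trivial stabilizers, except that a bar may have a stabilizer $\{1,s\}$ where $s$ exchanges its ends. Such a bar is \emph{reversed} by $s$. The stabilizers of bodies are arbitrary. This includes both the body-bar and the body-hinge setting of~\cite{st}.

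A \emph{realization} $\bb$ assigns to one representative $e$ of each edge orbit a $2$-extensor $\bb(e)=p_e\wedge q_e$ with $p_e,q_e\in\RR^{d+1}$, where $q_e=sp_e$ if $e$ is reversed by $s$. We put $\bb(\gamma e)=\gamma\bb(e)$, which is well defined up to sign. For a bar, $p_e$ and $q_e$ are homogeneous coordinates of its ends. For a hinge, $\bb(e)$ is the Hodge dual of its Pl\"ucker vector.

For a map $m$ on $V$ and an edge $e=uv$, write $\delta_em=m(u)-m(v)$. An \emph{infinitesimal motion} of the framework $(G,\bb)$ is a map $m:V\to W$ such that
\begin{equation}\label{eq:motion}
\begin{array}{ll}
\langle\bb(e),\delta_em\rangle=0&\text{for every bar }e,\\[2pt]
\bb(e)\text{ and }\delta_em\text{ are linearly dependent}&\text{for every hinge }e.
\end{array}
\end{equation}
This is a linear system in $m$ whose coefficients are polynomials in the parameters $p_e,q_e$. Its solution space $M(\bb)$ is a $\Gamma$-module. The constant maps form a submodule isomorphic to $W$, and $(G,\bb)$ is \emph{infinitesimally rigid} if there are no other motions. It is \emph{$\Gamma$-regular} if $\dim M(\bb)$ is minimum among all realizations of $G$. Every realization with generic parameters is $\Gamma$-regular.

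\subsection{Decomposition of the motion space}

Let $\rho$ be a representation of $\Gamma$, and let $X_\rho$ be the space of maps $m:V\to W\otimes\rho$ with $m(\gamma v)=\gamma m(v)$. Then $M_\rho(\bb)=(M(\bb)\otimes\rho)^\Gamma$ is the subspace of $X_\rho$ defined by one condition for each edge orbit. For a bar, the vector $\langle\bb(e),\delta_em\rangle\in\rho$ must vanish. For a hinge with $\bb(e)\neq0$, we need $\delta_em\in\bb(e)\otimes\rho$. For a subgroup $K\leq\Gamma$ put
\[
w_\rho(K)=\dim(W\otimes\rho)^K=\frac1{|K|}\sum_{\gamma\in K}\tr_W(\gamma)\tr_\rho(\gamma).
\]
The constant maps in $M_\rho(\bb)$ form a space of dimension $w_\rho(\Gamma)$.

Let $\mu_\rho(G)$ be the minimum of $\dim M_\rho(\bb)$ over all realizations. It is attained on a nonempty Zariski open set of parameters, and it does not change if complex parameters are allowed. We have $\dim M(\bb)=\sum_\rho\dim\rho\cdot\dim M_\rho(\bb)$, summed over the irreducible $\rho$. So a $\Gamma$-regular framework attains all these minima, and it is infinitesimally rigid if and only if $\mu_\rho(G)=w_\rho(\Gamma)$ for every irreducible $\rho$.

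\subsection{The counting conditions}

Define the \emph{capacity} of an edge by
\[
c_\rho(e)=\dim\rho^{\Gamma_e}\ \text{ for a bar},\qquad c_\rho(e)=(D-1)\dim\rho\ \text{ for a hinge}.
\]
A partition $\cP$ of $V$ is \emph{invariant} if $\Gamma$ permutes its parts. An edge \emph{crosses} $\cP$ if its ends lie in different parts. Let $c_\rho(\cP)$ be the sum of $c_\rho(e)$ over one edge $e$ from each orbit of crossing edges. Let $w_\rho(\cP)$ be the sum of $w_\rho(\Gamma_Z)$ over one part $Z$ from each orbit of parts. The \emph{$\rho$-count} is the condition
\begin{equation}\label{eq:count}
c_\rho(\cP)\ \geq\ w_\rho(\cP)-w_\rho(\Gamma)\qquad\text{for every invariant partition }\cP.
\end{equation}
We say that $G$ \emph{satisfies the counts} if this holds for every irreducible $\rho$. Put
\[
\nu_\rho(G)=\max_{\cP}\{w_\rho(\cP)-c_\rho(\cP)\}.
\]
The partition with one part shows that $\nu_\rho(G)\geq w_\rho(\Gamma)$, and the $\rho$-count says that equality holds.

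\begin{proposition}\label{prop:necessary}
For every $\rho$ we have $\mu_\rho(G)\geq\nu_\rho(G)$. In particular, if $G$ has an infinitesimally rigid realization, then it satisfies the counts.
\end{proposition}
\begin{proof}
Let $X_\rho(\cP)$ consist of the maps in $X_\rho$ that are constant on each part of $\cP$. Such a map is given by a vector in $(W\otimes\rho)^{\Gamma_Z}$ for each representative part $Z$, so $\dim X_\rho(\cP)=w_\rho(\cP)$. Only crossing edges impose conditions on this space, and the orbit of $e$ imposes at most $c_\rho(e)$ linear conditions. For a bar reversed by $s$, this is because $s$ negates both $\bb(e)$ and $\delta_em$, and so fixes $\langle\bb(e),\delta_em\rangle$.
\end{proof}

We shall use Rado's theorem~\cite{rado} and its deficiency version (see~\cite[Section~11.2]{oxley}) in the following form.

\begin{theorem}[Rado]\label{thm:rado}
Let $(R_i)_{i\in I}$ be a finite family of nonempty finite sets of linear forms on a finite-dimensional vector space $X$ over a division ring. For $J\subseteq I$, let $X_J$ be the common kernel of all forms in $\bigcup_{i\in J}R_i$. There are linearly independent $r_i\in R_i$ $(i\in I)$ if and only if $|J|\leq\dim X-\dim X_J$ for all $J\subseteq I$. In general,
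\[
\min_{r_i\in R_i}\ \dim\bigcap_{i\in I}\ker r_i=\max_{J\subseteq I}\{\dim X_J-|I\setminus J|\}.
\]
\end{theorem}

Suppose that $\Gamma$ acts freely on $V$. Then $G$ is described by its \emph{quotient gain graph} $H$. The vertices of $H$ are representative bodies, and an edge $uv$ with gain $\psi\in\Gamma$ stands for the $|\Gamma|$ edges joining $\gamma u$ to $\gamma\psi v$. A loop whose gain is an involution may instead be marked as reversed, and then stands for $|\Gamma|/2$ reversed bars. Other loops are called \emph{ordinary}. For a connected edge set $F$, let $\langle F\rangle$ be the group of gains of the closed walks in $F$ at a fixed vertex.

\begin{proposition}\label{prop:sparse}
Let $\Gamma$ act freely on $V$, and let $k=\dim\rho$. Replace each edge $e$ of $H$ by $c_\rho(e)$ copies. The $\rho$-count holds if and only if the resulting graph has a set of $kD|V(H)|-w_\rho(\Gamma)$ edges in which every nonempty connected subset $F$ satisfies
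\[
|F|\leq kD|V(F)|-w_\rho(\langle F\rangle).
\]
\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm:rado} to $X=X_\rho$, with $I$ the set of copies and $R_i$ the coordinates of $\delta_e$ for a copy $i$ of $e$. Then $X_J=X_\rho(\cP_J)$, where $\cP_J$ is the partition into connected components of the edges of $G$ represented in $J$. Also $|I\setminus J|\geq c_\rho(\cP_J)$. Conversely, given $\cP$, the set $J$ of copies of non-crossing edges has $X_J\supseteq X_\rho(\cP)$ and $|I\setminus J|=c_\rho(\cP)$. Hence the maximum in Theorem~\ref{thm:rado} is $\nu_\rho(G)$, and a largest subfamily with independent representatives has $\dim X_\rho-\nu_\rho(G)$ members. Finally, $\dim X_\rho=kD|V(H)|$. The codimension of $X_F$ is additive over the components of $F$, and equals $kD|V(F)|-w_\rho(\langle F\rangle)$ for connected $F$.
\end{proof}

For $\Gamma=(\ZZ/2\ZZ)^l$ these are the conditions of~\cite{st}. In general they are the sparsity conditions that Tanigawa~\cite{tan} associates with the representation $W\otimes\rho$. The identification of $\nu_\rho(G)$ in the proof does not use freeness. So, for fixed $\Gamma$ and $\tau$, the counts can always be tested in polynomial time by linear matroid intersection~\cite{edm}.

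\section{Combinatorial characterizations in arbitrary dimension}\label{sec:general}

\subsection{Linear realizations}

Let $G^+$ be the $\Gamma$-graph obtained from $G$ by replacing each hinge with $D-1$ parallel bars. A \emph{linear realization} of $G^+$ assigns to each representative edge an arbitrary vector $\bb(e)\in W$, not necessarily a $2$-extensor. We only require $s\bb(e)=-\bb(e)$ if $e$ is reversed by $s$. Its motions are defined by \eqref{eq:motion} as before.

\begin{lemma}\label{lem:linear}
Suppose that $\dim\rho=1$, or that $\dim\rho=2$, $d=3$ and $G$ has no reversed bars. Then $\mu_\rho(G)\leq\dim M_\rho(\bb)$ for every linear realization $\bb$ of $G^+$.
\end{lemma}
\begin{proof}
For each representative hinge $e$, choose $x\neq0$ orthogonal to its $D-1$ bars, and replace these bars by the condition $\delta_em\in x\otimes\rho$. This cannot enlarge the solution space. Now every representative edge of $G$ carries one vector.

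We replace these vectors, one at a time, by \emph{admissible} ones: nonzero vectors $p\wedge q$ with $p,q\in U$, where $q=sp$ for a bar reversed by $s$. For an edge that is not reversed, the admissible vectors span $W$. For a reversed bar, write $p=p^++p^-$ with $sp^\pm=\pm p^\pm$. Then $p\wedge sp=-2p^+\wedge p^-$, so the admissible vectors span the $(-1)$-eigenspace of $s$ in $W$.

Let $e$ carry the vector $x$, and let $Y\subseteq X_\rho$ be the solution space for the other edge orbits. Define
\[
\begin{array}{lll}
A(x):Y\to\rho,&m\mapsto\langle x,\delta_em\rangle,&\text{if $e$ is a bar},\\[2pt]
A(x):\rho\to(W\otimes\rho)/\delta_eY,&y\mapsto x\otimes y,&\text{if $e$ is a hinge}.
\end{array}
\]
The full solution space has dimension $\dim Y-\rank A(x)$ in the first case, and $\dim\ker(\delta_e|_Y)+\dim\rho-\rank A(x)$ in the second. So it suffices to find an admissible $x'$ with $\rank A(x')\geq\rank A(x)$.

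The entries of $A$ are linear in $x$. If $\rank A(x)\leq1$, then $x'$ exists because $x$ is in the span of the admissible vectors. Otherwise $\rank A(x)=2$, so $d=3$ and $e$ is not reversed. Some $2\times2$ minor of $A$ is then a nonzero quadratic form on $W$ of rank at most $4$. The $2$-extensors are the zeros of the Pl\"ucker form, which is irreducible and has rank $6$. The minor is not a multiple of that form, so it is nonzero at some $2$-extensor $x'$.
\end{proof}

\subsection{Representations of degree one}

For body-bar frameworks with a free action and the trivial representation, the next theorem is due to Tanigawa~\cite{tan}.

\begin{theorem}\label{thm:degreeone}
For every finite group $\Gamma$ and every representation $\chi$ of degree one, $\mu_\chi(G)=\nu_\chi(G)$.
\end{theorem}
\begin{proof}
A bar reversed by $s$ with $\chi(s)=-1$ has capacity zero and imposes no condition on $X_\chi$. Let $I$ be the set of all other representative edges of $G^+$. For $e\in I$, let $R_e$ consist of the forms $m\mapsto\langle x,\delta_em\rangle$ on $X_\chi$, where $x$ runs through a basis of the space allowed for $\bb(e)$ in a linear realization.

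These forms all vanish at $m$ if and only if $\delta_em=0$. For a bar reversed by $s$, this holds because $\chi(s)=1$, so that $\delta_em$ lies in the $(-1)$-eigenspace of $s$ in $W$. Thus $X_J=X_\chi(\cP_J)$ and $|I\setminus J|\geq c_\chi(\cP_J)$, with $\cP_J$ as in the proof of Proposition~\ref{prop:sparse}. By Theorem~\ref{thm:rado}, some choice of basis vectors gives a linear realization with $\dim M_\chi(\bb)\leq\nu_\chi(G)$. Now apply Lemma~\ref{lem:linear} and Proposition~\ref{prop:necessary}.
\end{proof}

If $\Gamma$ is Abelian, then $U$ has a basis $e_1,\dots,e_{d+1}$ of common eigenvectors. Let $\tau_1,\dots,\tau_{d+1}$ be their characters.

\begin{corollary}\label{cor:abelian}
Let $\Gamma$ be Abelian and let $(G,\bb)$ be $\Gamma$-regular. The following are equivalent.
\begin{description}
\item[(i)] $(G,\bb)$ is infinitesimally rigid.
\item[(ii)] $G$ satisfies the counts.
\item[(iii)] For every $\chi$ of degree one, $G^+$ decomposes into $D$ edge-disjoint invariant spanning subgraphs $G_{ij}$, $1\leq i<j\leq d+1$, with the following properties. A bar reversed by $s$ lies in some $G_{ij}$ with $\tau_i(s)\tau_j(s)=-1$. If $\chi\tau_i\tau_j$ is trivial, then $G_{ij}/\Gamma$ is connected. Otherwise $\chi\tau_i\tau_j$ is nontrivial on the stabilizer of every component of $G_{ij}$.
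\end{description}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:degreeone} shows that (i) and (ii) are equivalent. Its proof and Lemma~\ref{lem:linear} show that $\mu_\chi(G)$ is the minimum of $\dim M_\chi$ over the linear realizations whose vectors belong to the basis dual to $(e_i\wedge e_j)_{i<j}$. Such a realization is a decomposition of $G^+$ with the first property in (iii). Its equations say that the $ij$-coordinate of $m$ is constant on each component of $G_{ij}$. This coordinate contributes one dimension for each orbit of components whose stabilizer lies in the kernel of $\chi\tau_i\tau_j$. Constant maps account for one dimension if $\chi\tau_i\tau_j$ is trivial, and for none otherwise. Hence (i) and (iii) are equivalent.
\end{proof}

The same argument works over the quaternions. Let $Q_8$ be the quaternion group.

\begin{proposition}\label{prop:quaternion}
If $\Gamma\cong Q_8\times(\ZZ/2\ZZ)^l$, then $\mu_\rho(G)=\nu_\rho(G)$ for every irreducible $\rho$.
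\end{proposition}
\begin{proof}
We may assume that $\rho$ has degree two. It then carries an equivariant antilinear map with square $-1$. Together with complex conjugation on $W$, this makes $X_\rho$ a quaternionic vector space, on which $m\mapsto\langle x,\delta_em\rangle$ is a single linear form for each real $x$. The involutions of $\Gamma$ are central. So they act on $\rho$ by $\pm1$, and they are diagonal in a real orthonormal basis $(e_i)$ of $U$.

Apply Theorem~\ref{thm:rado} as in the proof of Theorem~\ref{thm:degreeone}, with all dimensions and capacities halved. We obtain a linear realization by vectors $e_i\wedge e_j$ with $\dim M_\rho\leq\nu_\rho(G)$. Assign to each representative hinge a basis vector that none of its $D-1$ bars uses. This gives a realization of $G$ and does not enlarge $M_\rho$.
\end{proof}

\subsection{Reduction modulo a prime}

For the groups in the next theorem, the representations of degree one control all the others.

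\begin{theorem}\label{thm:modular}
Let $p$ be an odd prime, and let $P$ be a normal $p$-subgroup of $\Gamma$ such that $\Gamma/P$ is Abelian of order prime to $p$. Suppose that $U$ is a direct sum of $d+1$ lines that are permuted by $\Gamma$, and that $P$ acts freely on the unordered pairs of these lines. Then the following are equivalent for a $\Gamma$-regular framework $(G,\bb)$.
\begin{description}
\item[(i)] $(G,\bb)$ is infinitesimally rigid.
\item[(ii)] $G$ satisfies the counts.
\item[(iii)] $G$ satisfies the $\chi$-count for every representation $\chi$ of $\Gamma/P$ of degree one.
\end{description}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:necessary}, we only have to show that (iii) implies (i). Choose a nonzero vector in one line of each orbit, and translates of it in the other lines. In the resulting basis $(e_i)$, the group acts by monomial matrices whose nonzero entries are roots of unity.

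Let $\mathcal O$ be the ring of all algebraic integers, and let $\FF$ be its quotient by a maximal ideal containing $p$. Then $\FF$ is algebraically closed of characteristic $p$, and reduction maps the roots of unity of order prime to $p$ bijectively onto $\FF^\times$. Reducing the monomial matrices gives $\FF\Gamma$-modules $\bar U$ and $\bar W=\bigwedge^2\bar U$. The homomorphisms $\Gamma\to\FF^\times$ are the reductions $\bar\chi$ of the representations $\chi$ in (iii).

We define realizations over $\FF$ by taking the parameters of hinges in $\bar U$ and those of bars in $\bar U^*$, with $\langle\cdot,\cdot\rangle$ the natural pairing. Over $\CC$ this agrees with our definition, since the invariant form identifies $U^*$ with $U$. We put $w_{\bar\chi}(K)=\dim(\bar W\otimes\bar\chi)^K$. For representations of degree one, the proofs of Proposition~\ref{prop:necessary}, Lemma~\ref{lem:linear} and Theorem~\ref{thm:degreeone} are valid over $\FF$, because its characteristic is not two.

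The group $\Gamma$ permutes the lines spanned by the vectors $e_i\wedge e_j$. The stabilizer of such a line meets $P$ trivially, so its order is prime to $p$. This has two consequences.

First, $w_{\bar\chi}(K)=w_\chi(K)$ for every $K\leq\Gamma$. Indeed, over either field this dimension is the number of $K$-orbits of basis lines in the tensor product on which the stabilizer in $K$ acts trivially. A stabilizer acts by roots of unity of order prime to $p$, so it acts trivially over $\FF$ exactly when it does so over $\CC$. The capacities also agree, since $p$ is odd. By (iii) and Theorem~\ref{thm:degreeone} over $\FF$, each $\bar\chi$ has a nonempty Zariski open set of parameters on which $M_{\bar\chi}$ contains only constant maps. Choose a realization $\bar\bb$ in the intersection of these finitely many sets.

Second, $\bar W$ is a direct sum of modules induced from subgroups of order prime to $p$. It is therefore projective, and projective modules over a finite group algebra are injective (see~\cite{alp}). So the constant motions have an invariant complement:
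\[
M(\bar\bb)=\bar W\oplus M'.
\]
Suppose that $M'\neq0$. A $p$-group has a nonzero fixed vector in every nonzero module in characteristic $p$, so $(M')^P\neq0$. The Abelian group $\Gamma/P$ has a common eigenvector in $(M')^P$. Thus $(M'\otimes\bar\chi)^\Gamma\neq0$ for some $\bar\chi$, contrary to the choice of $\bar\bb$.

Hence the system \eqref{eq:motion} for $\bar\bb$ has rank $D(|V|-1)$. Lift the parameters of $\bar\bb$ to $\mathcal O$. A minor that is nonzero over $\FF$ lifts to a nonzero minor, so we obtain a complex realization with only constant motions. Therefore every $\Gamma$-regular realization is infinitesimally rigid.
\end{proof}

This theorem has non-Abelian instances in every dimension $d\geq2$. Choose an odd prime $p$ dividing $d$ or $d+1$. Let $\Gamma$ be the group of maps $x\mapsto ax+b$ of $\ZZ/p\ZZ$ with $a\neq0$, or its dihedral subgroup. Let $\tau$ or $\hat\tau$, respectively, be a sum of copies of the permutation representation on $\ZZ/p\ZZ$. A nontrivial translation has odd order and fixes at most one coordinate line of $U$, so it fixes no pair of them.

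\section{Combinatorial characterizations in 3-space}\label{sec:space}

We use the Schoenflies notation. Up to conjugacy, the non-Abelian finite subgroups of $O(\RR^3)$ are $\cC_{nv},\cD_n,\cD_{nh}$ for $n\geq3$, the groups $\cD_{nd}$ for $n\geq2$, and the seven polyhedral groups.

\subsection{The groups $\cC_{nv}$}

For these groups we obtain the exact number of motions of every symmetry type.

\begin{theorem}\label{thm:cnv}
Let $d=3$, and let $\Gamma=\cC_{nv}$ act freely on the edges of $G$. Then $\mu_\rho(G)=\nu_\rho(G)$ for every irreducible $\rho$.
\end{theorem}
\begin{proof}
Let $A$ be the rotation subgroup of $\Gamma$, and let $\sigma\in\Gamma$ be a reflection. By Theorem~\ref{thm:degreeone}, we may assume that $\rho$ has degree two. Its restriction to $A$ is $\lambda\oplus\lambda^{-1}$ for a character $\lambda$.

The Hodge star is a real symmetric involution of $W=\bigwedge^2\CC^4$, and it satisfies $*\gamma=\det(\hat\tau(\gamma))\,\gamma*$. Let $S$ be its $(+1)$-eigenspace. Then $S$ is defined over $\RR$ and invariant under $A$, and $W=S\oplus\sigma S$ is an orthogonal decomposition.

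Let $L$ be an $A$-invariant space of maps $V\to S$ that is defined over $\RR$. The $\Gamma$-module $L\oplus\sigma L$ is induced from $L$. Complex conjugation exchanges the $\lambda$- and $\lambda^{-1}$-eigenspaces of $L$, so Frobenius reciprocity gives
\begin{equation}\label{eq:double}
\dim\big((L\oplus\sigma L)\otimes\rho\big)^\Gamma=2\dim(L\otimes\lambda)^A.
\end{equation}
Let $Y$ be the space of $A$-equivariant maps $V\to S\otimes\lambda$. For a $\Gamma$-invariant partition $\cP$, let $Y(\cP)$ consist of those that are constant on each part. Taking for $L$ all maps $V\to S$ that are constant on each part, we obtain
\begin{equation}\label{eq:half}
w_\rho(\cP)=2\dim Y(\cP).
\end{equation}

Fix a real basis $B$ of $S$. Consider the linear realizations $\bb$ of $G^+$ in which each representative edge receives a vector of $B\cup\sigma B$. Every edge then has a real vector in $S$ or in $\sigma S$. Hence $M(\bb)=L\oplus\sigma L$, where $L$ is the space of motions with values in $S$, and \eqref{eq:double} applies to $L$.

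The subspace $(L\otimes\lambda)^A$ of $Y$ is defined by just one linear equation for each $\Gamma$-orbit of edges. To see this, note that the orbit of $e$ is the disjoint union of $Ae$ and $A\sigma e$. If $\bb(e)=x\in B$, then the edges in $A\sigma e$ impose no condition, and the equation is $\langle x,\delta_em\rangle=0$. If $\bb(e)=\sigma x$ with $x\in B$, then the edges in $Ae$ impose no condition, and the equation is $\langle x,\delta_{\sigma e}m\rangle=0$.

Let $R_e$ be the set of these six forms on $Y$. They all vanish at $m$ if and only if $\delta_fm=0$ for every $f\in\Gamma e$. So the common kernel for a set $J$ of edge orbits is $Y(\cP_J)$, and at least $c_\rho(\cP_J)/2$ edge orbits of $G^+$ lie outside $J$. By Theorem~\ref{thm:rado} and \eqref{eq:half}, we can choose $\bb$ with
\[
\dim(L\otimes\lambda)^A\leq\max_\cP\big\{\dim Y(\cP)-\tfrac12c_\rho(\cP)\big\}=\tfrac12\nu_\rho(G).
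\]
By \eqref{eq:double}, $\dim M_\rho(\bb)\leq\nu_\rho(G)$. Lemma~\ref{lem:linear} and Proposition~\ref{prop:necessary} complete the proof.
\end{proof}

\subsection{The classification}

We say that the counts are \emph{sufficient} for a class of $\Gamma$-graphs if every $\Gamma$-regular realization of every member that satisfies them is infinitesimally rigid. By Proposition~\ref{prop:necessary}, they then characterize infinitesimal rigidity in that class.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite subgroup of $O(\RR^3)$.
\begin{description}
\item[(a)] If $\Gamma$ is Abelian or one of $\cC_{3v},\cD_3,\cD_{3h},\cD_{3d}$, then the counts are sufficient for all $\Gamma$-graphs.
\item[(b)] If $\Gamma=\cC_{nv}$ with $n\geq4$, then the counts are sufficient for $\Gamma$-graphs with a free action on the edges. They are not sufficient if reversed bars are allowed.
\item[(c)] For every other $\Gamma$, the counts are sufficient neither for body-bar nor for body-hinge frameworks, even if the action is free on both bodies and edges.
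\end{description}
\end{theorem}
\begin{proof}
Abelian groups are covered by Corollary~\ref{cor:abelian}. For the other four groups in (a), let $P$ be the subgroup of order three. It is normal, and $\Gamma/P$ has order two or four. Each of the four groups is contained in $\cD_{3h}$ or $\cD_{3d}$.

For $\cD_{3h}$, take the lines of $U$ spanned by the homogeneous coordinates of the vertices of an invariant equilateral triangle, and by the direction of the principal axis. For $\cD_{3d}$, choose coordinates in which it consists of the $3\times3$ permutation matrices and their negatives, and take the four coordinate lines of $U$. In both cases the group permutes the four lines, and $P$ fixes one and permutes the other three cyclically. So $P$ acts freely on the six pairs, and Theorem~\ref{thm:modular} gives (a).

The first statement of (b) follows from Theorem~\ref{thm:cnv}. The second statement of (b), and (c) for body-bar frameworks, are proved in Sections~\ref{sec:odd}--\ref{sec:poly}. Lemma~\ref{lem:hinge} then gives (c) for body-hinge frameworks.
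\end{proof}

\section{Examples}\label{sec:examples}

Call a $\Gamma$-graph a \emph{counterexample} if all its edges are bars, $\Gamma$ acts freely on its bodies, it satisfies the counts, and every linear realization has a non-constant motion.

\subsection{From bars to hinges}

\begin{lemma}\label{lem:hinge}
Let $G$ be a counterexample without reversed bars, in any dimension. Obtain $G'$ by replacing each bar with a path of $D-1$ hinges through new bodies. Then $\Gamma$ acts freely on the bodies and hinges of $G'$, and $G'$ satisfies the counts but has no infinitesimally rigid realization.
\end{lemma}
\begin{proof}
The action is free because $\Gamma$ permutes the paths freely. In a generic realization of $G'$, the vectors on a path span a hyperplane $x^\perp$ of $W$. The vectors $x$ form a linear realization of $G$, and each of its motions extends along the paths. So generic realizations of $G'$, and hence all realizations, have a non-constant motion.

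Let $k=\dim\rho$, let $\cP'$ be an invariant partition for $G'$, and let $\cP$ be its restriction to $V$. A part that meets $V$ has the same stabilizer as its restriction. Every other orbit of parts contributes at most $kD$ to $w_\rho(\cP')$, and has a member that contains the segment between two consecutive crossing hinges of a representative path. A path with $j\geq1$ crossing hinges has $j-1$ such segments, and
\[
k(D-1)j-kD(j-1)=k(D-j)\geq k.
\]
The path of a bar that crosses $\cP$ has $j\geq1$. Hence $c_\rho(\cP')-w_\rho(\cP')\geq c_\rho(\cP)-w_\rho(\cP)$.
\end{proof}

\subsection{Locked vertices and bundles}

Let $d=3$, and write $k=\dim\rho$. We describe our examples by gain graphs $H$ whose non-loop edges have gain $1$. An element of $X_\rho$ is given by arbitrary vectors $m(v)\in W\otimes\rho$ for $v\in V(H)$. A loop at $v$ crosses an invariant partition if and only if its gain does not stabilize the part containing $v$. Define the \emph{demand} of $v$ by
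\[
\alpha_\rho(v)=\frac1k\max_{K\leq\Gamma}\big\{w_\rho(K)-(\text{total capacity of the loops at $v$ with gain outside }K)\big\}.
\]

For a subgroup $L$, a vertex is \emph{$L$-locked} if it carries six ordinary loops of each gain in $L\setminus\{1\}$. Its demand is then at most $w_\rho(L)/k$, and the equations of these loops hold whenever $m(v)\in(W\otimes\rho)^L$.

If $s$ is a half-turn, an \emph{$s$-bundle} consists of three ordinary loops of gain $s$ at one vertex. If $s$ is a reflection, it consists of two ordinary and two reversed loops of gain $s$.

\begin{lemma}\label{lem:bundle}
Let $v$ carry an $s$-bundle, and let $k^\pm$ be the dimensions of the $(\pm1)$-eigenspaces of $\rho(s)$. Then $\alpha_\rho(v)\leq\max\{3,\,2+2k^-/k\}$. In every linear realization, the bundle imposes at most $3k^++2k^-$ independent equations on $X_\rho$.
\end{lemma}
\begin{proof}
Let $W^\pm$ and $\rho^\pm$ be the eigenspaces of $s$. For a half-turn, $\dim W^+=2$ and $\dim W^-=4$. So $w_\rho(\langle s\rangle)=2k+2k^-$, and the bundle has capacity $3k$. For a reflection, $\dim W^\pm=3$. So $w_\rho(\langle s\rangle)=3k$, and the bundle has capacity $4k-2k^-$. The bound on the demand follows from $w_\rho(K)\leq w_\rho(\langle s\rangle)$ if $s\in K$, and from $w_\rho(K)\leq6k$ otherwise.

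The vector $m(v)-sm(v)$ lies in $(W^-\otimes\rho^+)\oplus(W^+\otimes\rho^-)$, and the equations split accordingly. For a half-turn, there are $3k^+$ equations on the first summand, and the second has dimension $2k^-$. For a reflection, the first summand has dimension $3k^+$, and only the two ordinary loops impose equations on the second.
\end{proof}

\begin{lemma}\label{lem:order}
Let $H$ have a $\Gamma$-locked vertex $o$. Suppose that for every partition of $V(H)$ one can choose a vertex in each class not containing $o$, so that the demands of the chosen vertices sum to at most the number of edges between different classes. Then the $\rho$-count holds. In particular, it holds if $V(H)$ has an ordering, starting with $o$, in which each $v\neq o$ has at least $\alpha_\rho(v)$ edges to earlier vertices.
\end{lemma}
\begin{proof}
An invariant partition $\cP$ divides $V(H)$ into classes, one for each orbit of parts. Every edge between different classes crosses $\cP$ and has capacity $k$. For any vertex $v$ of a class, the contribution of the class to $w_\rho(\cP)$ exceeds the capacity of the crossing loops at $v$ by at most $k\alpha_\rho(v)$. Since $k\alpha_\rho(o)\leq w_\rho(\Gamma)$, summing over the classes gives \eqref{eq:count}. Given an ordering, choose the first vertex of each class.
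\end{proof}

\subsection{Axial groups with $n$ odd}\label{sec:odd}

Let $\Gamma$ be $\cD_n$, $\cD_{nh}$, $\cD_{nd}$ or $\cC_{nv}$, with $n\geq5$ odd and with principal axis $e_3$. Let $s\in\Gamma$ be a reflection if $\Gamma=\cC_{nv}$, and a half-turn about a horizontal axis otherwise. Let $r$ be the rotation by $2\pi/n$, composed with the horizontal reflection for $\cD_{nh}$ and with $-I$ for $\cD_{nd}$. Then $\Gamma=\langle r,s\rangle$ is abstractly dihedral. On $W$, the rotation by $2\pi/n$ has eigenvalues
\begin{equation}\label{eq:eigen}
1,\ 1,\ \zeta,\ \zeta,\ \zeta^{-1},\ \zeta^{-1}\qquad(\zeta=e^{2\pi i/n}).
\end{equation}
This rotation is a power of $r$, so $w_\rho(\langle r\rangle)\leq2k$.

Let $H$ have one vertex, carrying an $s$-bundle and three loops of gain $r$. An invariant partition is determined by the stabilizer $K$ of the part containing this vertex, and we may assume $K\neq\Gamma$. Let $\rho$ be irreducible.

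If $r\in K$, then the bundle crosses, and its capacity is at least $2k\geq w_\rho(K)$. If $r\notin K$, then the loops of gain $r$ contribute $3k$. Lemma~\ref{lem:bundle}, applied to the bundle alone, now gives \eqref{eq:count} unless $\rho(s)=-I$. In that case $k=1$, the demand is at most $4$, and it suffices to show that $w_\rho(\Gamma)\geq1$. One representation of degree one with $\rho(s)=-1$ is afforded by $e_1\wedge e_2$. There is a second only for $\cD_{nh}$ and $\cD_{nd}$, and it is afforded by $e_3\wedge e_4$. Thus the counts hold.

Now take an irreducible $\rho$ of degree two in which the rotation by $2\pi/n$ has eigenvalues $\zeta^{\pm2}$. Then $w_\rho(\Gamma)=0$ by \eqref{eq:eigen}. We have $\dim X_\rho=12$, and by Lemma~\ref{lem:bundle} there are at most $5+6$ independent equations. So $H$ describes a counterexample.

\subsection{Axial groups with $n$ even}\label{sec:even}

Let $\Gamma$ be $\cD_n$, $\cD_{nh}$, $\cD_{nd}$ or $\cC_{nv}$ with $n\geq4$ even, or let $\Gamma=\cD_{2d}$. All its irreducible representations have degree at most two. Choose $s$ as in Section~\ref{sec:odd}. Let $r$ be the rotation by $2\pi/n$, except that for $\cD_{2d}$ we take an improper rotation of order four. The latter has eigenvalues $1,-1,i,i,-i,-i$ on $W$. In all cases $srs=r^{-1}$, and the half-turn $z$ about the principal axis is central and is a power of $r$. Every eigenvalue of $r$ on $W$ has multiplicity at most two, and $-1$ has multiplicity at most one.

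Let $H$ have a $\Gamma$-locked vertex $o$, a $\langle z\rangle$-locked vertex $u_1$, an $\langle r\rangle$-locked vertex $u_2$, and a vertex $v$ with an $s$-bundle. Its nine non-loop edges are
\[
ov\ \text{(three times)},\qquad ou_1\ \text{(three times)},\qquad ou_2,\qquad vu_1,\qquad u_1u_2.
\]
Let $\rho$ be irreducible, so that $\rho(z)=\pm I$. If $\rho(s)=\rho(z)=-I$, then $srs=r^{-1}$ gives $\rho(r)^2=I$, and hence $\rho(r)=-I$. So one of the following rows applies.
\[
\begin{array}{c|c|c|c}
\text{case}&\text{ordering}&\text{bounds on the demands}&\text{edges to earlier vertices}\\\hline
\rho(s)\neq-I&o,v,u_1,u_2&3,4,2&3,4,2\\
\rho(z)=I&o,u_1,u_2,v&2,2,4&3,2,4\\
\rho(r)=-I&o,u_2,u_1,v&1,4,4&1,4,4
\end{array}
\]
By Lemma~\ref{lem:order}, the counts hold.

Now let $\rho$ be the representation on the horizontal plane. Take $m(o)=0$, $m(u_1)$ fixed by $z$, $m(u_2)$ fixed by $r$, and $m(v)$ arbitrary. These maps form a space of dimension $8+4+12=24$. The non-loop edges and the bundle impose at most $18+5$ independent equations on it. A nonzero solution vanishes at $o$ and so is not constant. Thus $H$ describes a counterexample.

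\subsection{Polyhedral groups}\label{sec:poly}

Every polyhedral group contains the rotation group of a regular tetrahedron. Let $s$ be one of the three half-turns in this subgroup. They are conjugate, they commute, and their product is $1$. At most two of them negate a common eigenvector, so $k^-\leq2k/3$ in every representation.

Let $H$ have a $\Gamma$-locked vertex $o$ and two vertices $v_1,v_2$, each with an $s$-bundle and three edges to $o$. Add one edge $v_1v_2$. By Lemma~\ref{lem:bundle}, each $v_i$ has demand at most $10/3$. If a partition of $V(H)$ has one class not containing $o$, then at least four edges join different classes. If it has two such classes, then seven edges do. Since $4\geq10/3$ and $7\geq20/3$, the counts hold by Lemma~\ref{lem:order}.

For $\rho=\tau$ we have $k^+=1$ and $k^-=2$. The maps with $m(o)=0$ form a space of dimension $36$. The two bundles and the seven non-loop edges impose at most $2\cdot7+7\cdot3=35$ independent equations on it. So $H$ describes a counterexample, and the proof of Theorem~\ref{thm:main} is complete.

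\subsection{Groups with a non-normal subgroup}

In Corollary~\ref{cor:abelian} and Proposition~\ref{prop:quaternion} there is no condition on $\tau$. The next theorem shows that few other groups can have this property.

\begin{theorem}\label{thm:normal}
Let $\Gamma$ be a finite group with a non-normal subgroup. Then there is a faithful representation $\tau$ for which the counts are sufficient neither for body-bar nor for body-hinge frameworks, even if the action is free on both bodies and edges.
\end{theorem}
\begin{proof}
Some cyclic subgroup $C=\langle s\rangle$ is not normal. Let $N$ be its normal closure, and put $g=|\Gamma|$ and $c=|C|$. The element $s$ acts nontrivially on $\CC[\Gamma/C]$, so some irreducible constituent $\rho$ has $\rho(s)\neq I$. Then $\rho^N=0$, while $\rho^C\neq0$ by Frobenius reciprocity. Put $k=\dim\rho$.

For positive integers $a$ and $t$, let $\hat\tau$ be the sum of $at$ copies of $\RR[\Gamma]$ and $t$ copies of $\RR[\Gamma/N]$. Let $\tau$ be the complement of a trivial summand. Put $\varepsilon=(1+a|N|)^{-2}$. We have $\tr_W(\gamma)=\frac12(\tr_U(\gamma)^2-\tr_U(\gamma^2))$. So, as $t\to\infty$, the ratio $\tr_W(\gamma)/D$ tends to $\varepsilon$ on $N\setminus\{1\}$ and to $0$ outside $N$. For every irreducible $\sigma$ and every $K\leq\Gamma$ it follows that
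\[
\frac{w_\sigma(K)}{D\dim\sigma}\longrightarrow\varphi_\sigma(K):=\frac{1-\varepsilon}{|K|}+\varepsilon\pi_\sigma(K),\qquad\text{where }\ \pi_\sigma(K)=\frac{\dim\sigma^{K\cap N}}{[K:K\cap N]\dim\sigma}.
\]

Define weights $x_\gamma$ on $\Gamma\setminus\{1\}$ as follows. Put $x_s=(1-\varepsilon)(1-1/c)+\varepsilon/g$. Divide the weight
\[
y=(1-\varepsilon)(1/c-1/g)+\varepsilon(1-1/g)
\]
equally among the elements of $\Gamma\setminus C$, and give all other elements weight zero. The total weight is $1-(1-\varepsilon)/g=1-\varphi_\rho(\Gamma)$. We claim that, for large $a$,
\begin{equation}\label{eq:weights}
\sum_{\gamma\notin K}x_\gamma\geq\varphi_\sigma(K)-\varphi_\sigma(\Gamma)\qquad\text{for all irreducible $\sigma$ and all }K\neq\Gamma.
\end{equation}

For $K=\{1\}$ this follows from $\varphi_\sigma(\Gamma)\geq\varphi_\rho(\Gamma)$. For $K=C$ we need $\pi_\sigma(C)-\pi_\sigma(\Gamma)\leq1-1/g$. If $\sigma(s)\neq I$, then $\pi_\sigma(C)\leq1-1/g$. Otherwise $\sigma$ is trivial on $N$, and $\pi_\sigma(\Gamma)\geq1/g$.

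For the remaining $K$, it suffices to show that \eqref{eq:weights} is strict at $\varepsilon=0$, where its right side is $(g-|K|)/(|K|g)$. If $K\supsetneq C$, the left side is $(g-|K|)/(cg)$. If $s\notin K$ and $K\neq\{1\}$, the left side is at least $1/2\geq1/|K|$. This proves the claim.

Fix such an $a$, and fix $\eta$ with $0<\eta<\varepsilon/(kg^2)$. Let $H$ have one vertex $v$, with $\lceil(x_\gamma+\eta)D\rceil$ ordinary loops of each gain $\gamma\neq1$. By \eqref{eq:weights}, the counts hold for large $t$.

The loops impose at most $kD(1-\varphi_\rho(\Gamma)+g\eta)+o(D)$ equations on $X_\rho$, which has dimension $kD$. Decompose $\rho$ into eigenspaces of $s$, and consider the $\rho^C$-components of the equations of the loops of gain $s$. There are at least $x_sD\dim\rho^C$ of them. They are linear forms in the component of $m(v)-sm(v)$ in $(1-s)W\otimes\rho^C$, and
\[
\dim(1-s)W=D-\dim W^C=(x_s-\varepsilon/g)D+o(D).
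\]
So at least $\varepsilon D/g-o(D)$ equations are redundant. Hence every linear realization satisfies
\[
\dim M_\rho(\bb)\geq w_\rho(\Gamma)+(\varepsilon/g-kg\eta)D-o(D).
\]
For large $t$, the graph $H$ therefore describes a counterexample. Lemma~\ref{lem:hinge} gives the statement for hinges.
\end{proof}

\section{Further work}\label{sec:further}

For the groups in Theorem~\ref{thm:main}(c), we have shown that the counts fail, but we have not found conditions to replace them. In our examples, a subgraph with a cyclic gain group is overbraced on one eigenspace of $\rho(s)$, and the $\rho$-count misses this because it adds the eigenspaces together. A characterization for these groups will have to treat the eigenspaces separately.

By the theorem of Dedekind and Baer (see~\cite[Section~12.5]{hall}), a finite group all of whose subgroups are normal is Abelian or has the form $Q_8\times(\ZZ/2\ZZ)^l\times A$, with $A$ Abelian of odd order. Thus Corollary~\ref{cor:abelian}, Proposition~\ref{prop:quaternion} and Theorem~\ref{thm:normal} decide whether the counts suffice in all representations for every finite group, except for groups of this last form with $A\neq\{1\}$. We leave those open.

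Finally, we have not treated hinges with nontrivial stabilizers, or bars that are fixed together with both their ends. Their Pl\"ucker vectors are confined to smaller subspaces of $W$, which the capacities used here do not record.

\end{document}
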